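\documentclass{amsart}
\usepackage{amsmath,amssymb}

\title{The uniform Littlewood problem in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\n}{\mathfrak{n}}

\begin{document}

\begin{abstract}
We disprove the uniform Littlewood conjecture for pairs of Laurent series over every finite field, with the largest possible constant. For triples over a finite field with at least three elements, we show that the multiplicative form of Dirichlet's theorem is exactly sharp at infinitely many scales. We deduce that a Baire generic triple admits no improvement of this theorem at any prescribed rate.
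\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

The subject of this paper is the following measure of uniform multiplicative approximation. For $\ba=(\alpha_1,\ldots,\alpha_d)\in k_\infty^d$ and $N\geq1$, put
\begin{align}\label{defD}
D_N(\ba):=q^N\min_{\substack{0\neq Q\in A\\ \deg Q<N}}\|Q\alpha_1\|\cdots\|Q\alpha_d\|.
\end{align}
Here $A=\F_q[t]$, $k_\infty=\F_q((1/t))$ and $\|\cdot\|$ is the distance to $A$. The remaining notation is collected in \S\ref{No}. Dirichlet's theorem gives $D_N(\ba)\leq q^{1-d}$, and we ask whether this can be improved. Our results are the following.
\begin{itemize}
\item[(A).] \emph{Counterexamples for pairs} (Theorem \ref{thmA}). For every $q$, there is a dense $G_\delta$ set of pairs $\ba$ with $D_N(\ba)=q^{-1}$ for infinitely many $N$.
\item[(B).] \emph{Sharpness for triples} (Theorem \ref{thmB}). If $q\geq3$ and $N+2$ is a power of the characteristic, then an explicit triple $\ba$ satisfies $D_N(\ba)=q^{-2}$.
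\item[(C).] \emph{Absence of a rate for triples} (Theorem \ref{thmC}). Let $q\geq3$, and let $\psi(N)\to\infty$ arbitrarily slowly. For a dense $G_\delta$ set of triples $\ba$, there are infinitely many $N$ with $D_N(\ba)\geq q^{-\psi(N)}$. For the same $N$, Dirichlet's theorem is exactly sharp for all boxes whose sides are at most $q^{-\psi(N)}$.
\end{itemize}

We first recall the situation over $\mathbb{R}$. Littlewood's conjecture asserts that $\liminf_n n\|n\alpha\|\|n\beta\|=0$ for all real $\alpha,\beta$. Cassels and Swinnerton-Dyer \cite{CS} proved it for pairs in a cubic field and related it to products of three linear forms. Bandi, Fregoli and Kleinbock \cite{BFK} introduced a stronger, uniform version. In its simultaneous form it reads as follows.

\begin{prob}\label{ulc}
Let $d\geq2$. Is it true, for all real $\alpha_1,\ldots,\alpha_d$, that
\[
\lim_{X\to\infty}X\min_{1\leq n\leq X}\|n\alpha_1\|\cdots\|n\alpha_d\|=0\,?
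\]
\end{prob}

The assertion for $d=2$ is called the uniform Littlewood conjecture. Schleischitz \cite{Sc} recently disproved it, using results of Bourgain and Kontorovich on Zaremba's conjecture and estimates for product sets in finite fields. His counterexamples form a residual set. For $d=2$ one has to control a one-parameter family of boxes at each scale, and continued fractions are suited to this. For $d=3$ the family has two parameters. We know of no counterexample in that case, nor of a proof that Dirichlet's bound has the right order even when the triple may depend on $X$.

In characteristic $p$, Problem \ref{ulc} asks whether $D_N(\ba)\to0$ for all $\ba$. Over an infinite field of constants, Littlewood's conjecture itself is false by Davenport and Lewis \cite{DL}. Over a finite field it is open (see \cite{AB}), although its $t$-adic variant fails in odd characteristic \cite{ANL,LS}. The quantity \eqref{defD} also measures the quality of the first $q^N$ points of the Kronecker-type sequences of Larcher and Niederreiter \cite{LN}. Averaging arguments, as in \cite{LLNS}, produce vectors with $D_N(\ba)\gg N^{1-d}$. To our knowledge, all earlier lower bounds for $d=3$ and fixed $q$ lose a power of $N$. Along an infinite sequence of $N$, (B) removes this loss entirely.

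Result (A) answers the analogue of Problem \ref{ulc} for pairs. For triples, (B) and (C) exclude every quantitative form of a positive answer. They fall short of a single triple with $\limsup_N D_N(\ba)>0$ (see Remark \ref{short}), and they do not decide the ordinary Littlewood conjecture.

Let us describe the proofs. For (A), the overall plan is that of \cite{Sc}: one finds a dense supply of good points from continued fractions with small partial quotients, and applies Baire's theorem. We use Fibonacci polynomials, which are familiar from the construction of two-dimensional nets \cite{TF}. The Frobenius map reduces the density statement to linear algebra.

For (B), we work in a cubic order containing an element $x$ such that $x$ and $x-1$ are both units. Such orders over $\mathbb{Z}$ were studied by Shanks \cite{Sh} and Thomas \cite{Th}. The use of Frobenius to obtain exceptional approximations goes back to Mahler \cite{Ma}. Here the identity $(x-1)^m=x^m-1$, for $m$ a power of $p$, lets us identify the three errors $\|Q\alpha_i\|$ with the three conjugates of one integral element, up to scaling and negligible terms. A violation of (B) would then give a nonzero polynomial of absolute value less than $1$. The coordinates of our triple have a very small sum, and this is also the key to (C).

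\section{Notations and Definitions}\label{No}

The following symbols are used throughout.
\begin{itemize}
\setlength{\leftskip}{1.0cm}
\item[$\F_q$] \quad the field with $q$ elements, of characteristic $p$.
\item[$A$, $k$] \quad the ring $\F_q[t]$ and its fraction field, with $\deg0=-\infty$.
\item[$k_\infty$] \quad the field $\F_q((1/t))$.
\item[$|\cdot|$] \quad the absolute value on $k_\infty$ with $|t|=q$.
\item[$\I$] \quad the compact set $\{y\in k_\infty:|y|<1\}$, so that $k_\infty=A\oplus\I$.
\item[$\|y\|$] \quad the absolute value of the component of $y$ in $\I$.
\item[{$[y]_j$}] \quad the coefficient of $t^{-j}$ in $y$.
\end{itemize}

For an integer $n\geq0$, the conditions $\|y\|<q^{-n}$, $\|y\|\leq q^{-n-1}$ and $[y]_1=\cdots=[y]_n=0$ are equivalent. An \emph{index} is a tuple $\n=(n_1,\ldots,n_d)\in\mathbb{Z}_{\geq0}^d$, and its \emph{weight} is $n_1+\cdots+n_d$.

\begin{defn}
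An index $\n$ of weight $N\geq1$ is \emph{normal} for $\ba\in k_\infty^d$ if no nonzero $Q\in A$ satisfies
\begin{align}\label{box}
\deg Q<N,\qquad \|Q\alpha_i\|<q^{-n_i}\quad(1\leq i\leq d).
\end{align}
We call $\ba$ \emph{$N$-perfect} if every index of weight $N$ is normal for $\ba$.
\end{defn}

These notions, like $D_N(\ba)$, depend only on $\ba$ modulo $A^d$.

\section{Fundamental properties}

This section records two standard facts on normal indices.

\subsection{A determinant criterion}

For an index $\n$ of weight $N$, define the $N\times N$ matrix
\[
H(\ba;\n):=\bigl([\alpha_i]_{j+l}\bigr).
\]
Its rows are labelled by the pairs $(i,j)$ with $1\leq i\leq d$ and $1\leq j\leq n_i$, in lexicographic order. Its columns are labelled by $0\leq l<N$.

\begin{lem}\label{open}
The index $\n$ is normal for $\ba$ if and only if $\det H(\ba;\n)\neq0$. In particular, this is an open condition on $\ba$. For each $\varepsilon>0$, the condition $D_N(\ba)\geq\varepsilon$ is also open.
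\end{lem}

\begin{proof}
If $Q=\sum_{l<N}Q_lt^l$, then $[Q\alpha_i]_j=\sum_l[\alpha_i]_{j+l}Q_l$. So the solutions of \eqref{box} form the kernel of $H(\ba;\n)$. This matrix involves only finitely many coefficients of $\ba$. The last assertion holds because \eqref{defD} involves finitely many $Q$, and $\|\cdot\|$ is locally constant wherever it is nonzero.
\end{proof}

\subsection{Dirichlet's theorem and its equality case}

\begin{prop}\label{dir}
We have $D_N(\ba)\leq q^{1-d}$, with equality if and only if $\ba$ is $N$-perfect.
\end{prop}

\begin{proof}
The inequality $\|Q\alpha_1\|\leq q^{-N}$ imposes $N-1$ linear conditions on the $N$-dimensional space of polynomials of degree less than $N$. It therefore has a nonzero solution. The other $d-1$ factors in \eqref{defD} are at most $q^{-1}$, which proves the inequality.

For $Q\neq0$ of degree less than $N$, write $\|Q\alpha_i\|=q^{-b_i-1}$ with $b_i\in\mathbb{Z}_{\geq0}\cup\{\infty\}$. Then $Q$ satisfies \eqref{box} for some index of weight $N$ if and only if $\sum_i b_i\geq N$. Thus $\ba$ is $N$-perfect exactly when $\sum_i b_i\leq N-1$ for all such $Q$. This says that $D_N(\ba)\geq q^{1-d}$.
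\end{proof}

\section{Counterexamples for pairs}

Here $q$ is arbitrary. We show that $N$-perfect pairs become dense as $N$ grows through the numbers $p^e-1$.

\subsection{Review of Fibonacci polynomials}

Define $f_0=0$, $f_1=1$ and $f_{j+1}=tf_j+f_{j-1}$, so that $\deg f_j=j-1$ for $j\geq1$. Let $\rho,\rho'$ be the two distinct roots of $Y^2-tY-1$. Then $f_j=(\rho^j-\rho'^j)/(\rho-\rho')$, and hence
\begin{align}\label{fib}
f_{j+1}f_{m-1}-f_jf_m=(-1)^jf_{m-1-j}\qquad(0\leq j\leq m-1).
\end{align}
Let $m>1$ be a power of $p$, and put
\[
N:=m-1,\qquad f:=f_m,\qquad g:=f_{m-1},\qquad \delta:=t^2+4.
\]
Then $\deg f=N$. Since $\rho^m-\rho'^m=(\rho-\rho')^m$ and $(\rho-\rho')^2=\delta$, we have
\begin{align}\label{rad}
f^2=\delta^{N}.
\end{align}

\begin{lem}\label{fibbad}
The following hold.
\begin{itemize}
\item[(i)] If $0\neq b\in A$ and $\deg b<N$, then $\|bg/f\|\geq q^{-\deg b-1}$.
\item[(ii)] Let $L\geq1$ be an integer with $2L\leq N$. If $a,b\in A$ have degree less than $L$ and $f\mid a+bg$, then $a=b=0$.
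\end{itemize}
\end{lem}

\begin{proof}
By \eqref{fib}, we have $\|f_{j+1}g/f\|=|f_{m-1-j}/f|=q^{-j-1}$ for $0\leq j<N$. These values are distinct, and $b$ is a nontrivial $\F_q$-linear combination of the $f_{j+1}$ with $j\leq\deg b$. This gives (i).

In (ii), if $b\neq0$, then (i) gives
\[
q^{-L}\leq\|bg/f\|=|a/f|<q^{L-N},
\]
which contradicts $2L\leq N$. So $b=0$. Then $f\mid a$, and hence $a=0$.
\end{proof}

\subsection{Density of perfect pairs}

\begin{prop}\label{pairs}
For every $b\in A$, the pair
\[
\ba_b:=\left(\frac{1+\delta b}{f},\ \frac{(1+\delta b)g}{f}\right)
\]
is $N$-perfect. If $N\geq2M+4$, the coefficients of $t^{-1},\ldots,t^{-M}$ in both coordinates can be prescribed arbitrarily by a suitable choice of $b$.
\end{prop}

\begin{proof}
For $Q\neq0$ of degree less than $N$, Lemma \ref{fibbad} (i) gives
\[
\|Q/f\|\,\|Qg/f\|\geq q^{\deg Q-N}q^{-\deg Q-1}=q^{-N-1}.
\]
By \eqref{rad}, $1+\delta b$ is prime to $f$, so multiplication by it permutes the nonzero residues modulo $f$. Hence $D_N(\ba_b)\geq q^{-1}$, and $\ba_b$ is $N$-perfect by Proposition \ref{dir}.

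For the second assertion, it suffices to show that the $\F_q$-linear map
\[
A\longrightarrow\F_q^{2M},\qquad b\longmapsto\bigl([\delta b/f]_j,\ [\delta bg/f]_j\bigr)_{1\leq j\leq M}
\]
is surjective. Suppose it is not. Then there are $a_1,a_2\in A$ of degree less than $M$, not both zero, such that $[b\delta(a_1+a_2g)/f]_1=0$ for all $b\in A$. Taking $b=1,t,t^2,\ldots$ shows that $f\mid\delta a_1+\delta a_2g$. This contradicts Lemma \ref{fibbad} (ii) with $L=M+2$.
\end{proof}

\begin{thm}\label{thmA}
For every $q$, the pairs $\ba\in\I^2$ with $D_N(\ba)=q^{-1}$ for infinitely many $N$ form a dense $G_\delta$ set. In particular, the uniform Littlewood conjecture is false over $\F_q((1/t))$.
\end{thm}

\begin{proof}
Let $U_J$ be the set of pairs in $\I^2$ that are $N$-perfect for some $N\geq J$. It is open by Lemma \ref{open} and dense by Proposition \ref{pairs}. By Proposition \ref{dir}, the set in the theorem is $\bigcap_JU_J$. Baire's theorem completes the proof.
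\end{proof}

\section{Sharpness of Dirichlet's theorem for triples}

From now on $q\geq3$. Fix $c\in\F_q^\times$ with
\begin{align}\label{cond}
c^2\neq-27.
\end{align}
For $q=3$ one can take $c=1$. For $q\geq4$, the condition excludes at most two of the $q-1\geq3$ candidates.

\subsection{A cubic order}

Put
\[
P(X):=X^3-(t+1)X^2+(t+1+c)X-1\in A[X].
\]
Note that $P(0)=-1$ and $P(1)=c$.

\begin{lem}\label{cubic}
The polynomial $P$ has the following properties.
\begin{itemize}
\item[(i)] It has three roots $x_1,x_2,x_3\in k_\infty$, with
\[
|x_1|=|x_2-1|=|x_3|^{-1}=q^{-1}.
\]
\item[(ii)] It is irreducible over $k$.
\item[(iii)] For every prime $\pi$ of $A$, its reduction modulo $\pi$ has no triple root in an algebraic closure of $A/\pi$.
\end{itemize}
\end{lem}

\begin{proof}
The coefficients of $P$ have absolute values $1,q,q,1$. Its Newton polygon thus has three segments of horizontal length one. So $P$ has roots $x_1,x_2,x_3\in k_\infty$ of absolute values $q^{-1},1,q$. From $\prod_i|1-x_i|=|c|=1$ we get $|x_2-1|=q^{-1}$. This proves (i).

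A root of $P$ in $k$ would lie in $A$ and divide $1$, so it would be a constant. None of the roots in (i) is constant. This proves (ii).

Finally, suppose that $P$ reduces to $(X-\lambda)^3$. Evaluating at $0$ and $1$ gives
\[
\lambda^3=1,\qquad c=(1-\lambda)^3=3\lambda(\lambda-1).
\]
As $c\neq0$, we have $\lambda\neq1$. Therefore $\lambda^2+\lambda+1=0$ and $(\lambda-1)^2=-3\lambda$. It follows that $c^2=-27\lambda^3=-27$, contrary to \eqref{cond}.
\end{proof}

Let $R:=A[X]/(P)$, and let $x$ be the class of $X$. For $z\in R$, write $z_i\in k_\infty$ for its image under $x\mapsto x_i$. Since $P$ is monic and irreducible, the norm $z_1z_2z_3$ of a nonzero $z$ is a nonzero element of $A$. Thus
\begin{align}\label{norm}
|z_1z_2z_3|\geq1\qquad(0\neq z\in R).
\end{align}

\begin{lem}\label{basis}
If $m$ is a power of $p$, there is $\omega\in R$ such that $1,x^m,\omega$ is an $A$-basis of $R$.
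\end{lem}

\begin{proof}
Write $x^m=u_0+u_1x+u_2x^2$ with $u_j\in A$. Suppose that a prime $\pi$ divides both $u_1$ and $u_2$. Then $P$ divides $X^m-u_0$ modulo $\pi$. As $m$ is a power of $p$, the polynomial $X^m-u_0$ has only one root in an algebraic closure of $A/\pi$. This contradicts Lemma \ref{cubic} (iii).

So there are $w_1,w_2\in A$ with $u_1w_2-u_2w_1=1$, and we take $\omega=w_1x+w_2x^2$.
\end{proof}

\subsection{Construction of perfect triples}

Let $m\geq3$ be a power of $p$, and take $\omega$ as in Lemma \ref{basis}. Define an $A$-linear map $\Lambda:R\to k_\infty^3$ and a matrix $B$ by
\[
\Lambda(z):=\begin{pmatrix}z_1\\-z_2\\x_3^{-m}z_3\end{pmatrix},\qquad
B:=\begin{pmatrix}1&0&x_1^m\\0&1&-(x_2-1)^m\\x_3^{-m}&0&1\end{pmatrix}.
\]
By Lemma \ref{cubic} (i), the off-diagonal entries of $B$ have absolute value at most $q^{-m}$. In particular $|\det B|=1$. We define
\begin{align}\label{alpha}
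\ba=(\alpha_1,\alpha_2,\alpha_3)^{\rm tr}:=B^{-1}\Lambda(\omega).
\end{align}

Since $(x_2-1)^m=x_2^m-1$, we have
\begin{align}\label{frob}
\Lambda(1)=B(1,-1,0)^{\rm tr},\qquad \Lambda(x^m)=B(0,-1,1)^{\rm tr}.
\end{align}
Consequently, for $Q\in A$ and $\mathbf{v}=(v_1,v_2,v_3)^{\rm tr}\in A^3$ with $v_1+v_2+v_3=0$,
\begin{align}\label{key}
\Lambda(Q\omega+v_1+v_3x^m)=B(Q\ba+\mathbf{v}).
\end{align}

\begin{thm}\label{thmB}
Let $q\geq3$, let $m\geq3$ be a power of $p$, and put $N=m-2$. The triple \eqref{alpha} satisfies
\begin{align}\label{sum}
|\alpha_1+\alpha_2+\alpha_3|=q^{-N}
\end{align}
and is $N$-perfect. That is,
\[
\|Q\alpha_1\|\,\|Q\alpha_2\|\,\|Q\alpha_3\|\geq q^{-N-2}
\]
for all nonzero $Q\in A$ of degree less than $N$, and $D_N(\ba)=q^{-2}$.
\end{thm}

\begin{proof}
Both $1,x^m,\omega$ and $1,x,x^2$ are $A$-bases of $R$. Hence, by Lemma \ref{cubic} (i),
\begin{align*}
|\det(\Lambda(1),\Lambda(x^m),\Lambda(\omega))|
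&=|\det(\Lambda(1),\Lambda(x),\Lambda(x^2))|\\
&=q^{-m}\prod_{i<j}|x_i-x_j|=q^{2-m}.
\end{align*}
By \eqref{alpha} and \eqref{frob}, the determinant on the left is $\pm(\alpha_1+\alpha_2+\alpha_3)\det B$. This proves \eqref{sum}.

Suppose that an index $\n$ of weight $N$ is not normal, and let $Q\neq0$ satisfy \eqref{box}. Choose $\mathbf{v}\in A^3$ so that $\mathbf{y}:=Q\ba+\mathbf{v}$ lies in $\I^3$. Then
\[
|y_i|\leq q^{-n_i-1}\qquad(i=1,2,3).
\]
By \eqref{sum} and $\deg Q<N$, the polynomial
\[
v_1+v_2+v_3=(y_1+y_2+y_3)-Q(\alpha_1+\alpha_2+\alpha_3)
\]
has absolute value less than $1$, so it is zero. We may therefore apply \eqref{key} to $z:=Q\omega+v_1+v_3x^m$, which gives $\Lambda(z)=B\mathbf{y}$. Note that $z\neq0$, because $Q\neq0$ and $1,x^m,\omega$ is a basis.

The $i$-th entry of $B\mathbf{y}$ differs from $y_i$ by at most $q^{-m-1}$ in absolute value. Since $n_i\leq N<m$, this entry has absolute value at most $q^{-n_i-1}$. Multiplying the three estimates, we obtain
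\[
q^{-m}|z_1z_2z_3|\leq q^{-N-3}=q^{-m-1}.
\]
This contradicts \eqref{norm}. So $\ba$ is $N$-perfect, and Proposition \ref{dir} gives the remaining assertions.
\end{proof}

Transposing the matrices $H(\ba;\n)$ gives the corresponding statement for linear forms.

\begin{cor}
Let $\ba$ and $N$ be as in Theorem \ref{thmB}, and let $\n$ be an index of weight $N$. If $Q_1,Q_2,Q_3\in A$ are not all zero and $\deg Q_i<n_i$ for each $i$, then
\[
\|Q_1\alpha_1+Q_2\alpha_2+Q_3\alpha_3\|\geq q^{-N}.
\]
\end{cor}

\begin{proof}
The coefficients of $t^{-1},\ldots,t^{-N}$ in $\sum_iQ_i\alpha_i$ form a nontrivial linear combination of the rows of $H(\ba;\n)$. These rows are linearly independent by Lemma \ref{open}.
\end{proof}

\subsection{One triple at infinitely many scales}

Reduce the triple of Theorem \ref{thmB} modulo $A^3$, so that $\ba\in\I^3$. It remains $N$-perfect. It also still satisfies \eqref{sum}, because the old and new sums both lie in $\I$ and differ by an element of $A$. The next lemma moves this triple into any given ball.

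\begin{lem}\label{move}
Let $M\geq1$. Let $r_1,r_2,r_3\in A$ have degree less than $M$, and assume that $r:=r_1+r_2+r_3$ is prime to $t$. Define $\bb\in\I^3$ by $\beta_i=t^{-M}(r_i+\alpha_i)$. Then:
\begin{itemize}
\item[(i)] $D_N(\bb)\geq q^{-3M-2}$;
\item[(ii)] every index $\n$ of weight $N$ with $\min_in_i\geq M$ is normal for $\bb$.
\end{itemize}
\end{lem}

\begin{proof}
For every $Q\in A$ we have $\|Q\alpha_i\|=\|t^MQ\beta_i\|\leq q^M\|Q\beta_i\|$. Together with $D_N(\ba)=q^{-2}$, this gives (i).

For (ii), suppose that $Q\neq0$ satisfies \eqref{box} for $\bb$. Then $\|Q(\beta_1+\beta_2+\beta_3)\|<q^{-M}$. In the decomposition
\[
Q(\beta_1+\beta_2+\beta_3)=\frac{Qr}{t^M}+\frac{Q(\alpha_1+\alpha_2+\alpha_3)}{t^M},
\]
the last term has absolute value less than $q^{-M}$ by \eqref{sum}. Hence $\|Qr/t^M\|<q^{-M}$, which forces $t^M\mid Qr$. Since $r$ is prime to $t$, we can write $Q=t^MQ'$ with $0\neq Q'\in A$. Now $\deg Q'<N$, and $\|Q'\alpha_i\|=\|Q\beta_i\|<q^{-n_i}$ for each $i$. This is impossible because $\ba$ is $N$-perfect.
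\end{proof}

\begin{thm}\label{thmC}
Let $q\geq3$, and let $\psi:\mathbb{N}\to\mathbb{R}$ tend to $+\infty$. There is a dense $G_\delta$ set of triples $\bb\in\I^3$ for which infinitely many $N$ have both of the following properties:
\begin{itemize}
\item[(i)] $D_N(\bb)\geq q^{-\psi(N)}$;
\item[(ii)] every index $\n$ of weight $N$ with $\min_in_i\geq\psi(N)$ is normal for $\bb$.
\end{itemize}
\end{thm}

\begin{proof}
Let $V_J$ be the set of triples in $\I^3$ that satisfy (i) and (ii) for some common $N\geq J$. It is open by Lemma \ref{open}.

To see that $V_J$ is dense, prescribe the coefficients of $t^{-1},\ldots,t^{-(M-1)}$ in each coordinate. Choose $r_1,r_2,r_3$ of degree less than $M$, with constant terms $1,0,0$, such that the $t^{-M}r_i$ have these coefficients. Then choose $N\geq J$ such that $N+2$ is a power of $p$ and $\psi(N)\geq3M+2$. The triple of Lemma \ref{move} has the prescribed coefficients and lies in $V_J$.

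By Baire's theorem, $\bigcap_JV_J$ is a dense $G_\delta$ set.
\end{proof}

\begin{cor}
Let $q\geq3$, and let $(\varepsilon_N)$ be any sequence of positive numbers tending to $0$. There are $\beta_1,\beta_2,\beta_3\in k_\infty$, algebraically independent over $k$, such that
\[
\limsup_{N\to\infty}\frac{D_N(\beta_1,\beta_2,\beta_3)}{\varepsilon_N}=\infty.
\]
\end{cor}

\begin{proof}
Apply Theorem \ref{thmC} with $q^{-\psi(N)}=\sqrt{\varepsilon_N}$. The algebraically dependent triples form a countable union of closed nowhere dense sets, so they cannot contain a dense $G_\delta$ set.
\end{proof}

\begin{rem}\label{short}
A given triple satisfies \eqref{sum} for at most one $N$. For this reason the integer $M$ must grow in the proof of Theorem \ref{thmC}, and our argument does not allow $\psi$ to be bounded. We leave open whether some triple has $\limsup_ND_N>0$. We also leave open the analogues of Theorem \ref{thmB} for $q=2$, where \eqref{cond} has no solution in $\F_q^\times$, and for $d\geq4$.
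\end{rem}

\section*{Appendix. An explicit perfect triple}

We carry out the construction for $q=m=5$ and $c=1$, so that $N=3$. Put $y=t+2$. Replacing $t$ by $y$ changes neither $A$ nor $|\cdot|$, so we may form all expansions and matrices with respect to $y$.

\begin{itemize}
\item[(I)] We have $P=X^3-(y-1)X^2+yX-1$. The coefficients of $x$ and $x^2$ in $x^5$ are $u_1=-y^3+3y^2-1$ and $u_2=y^3$. Adding a suitable element of $A$ to the choice in Lemma \ref{basis}, we take
\[
\omega=(1+3y^2)(x-x^2)+yx-(3y+1).
\]

\item[(II)] Expanding the three roots of $P$ in \eqref{alpha} gives, up to $O(y^{-6})$,
\begin{align*}
\alpha_1&=4y^{-1}+2y^{-2}+y^{-3}+4y^{-4}+4y^{-5},\\
\alpha_2&=4y^{-1}+3y^{-2}+y^{-3}+y^{-4}+4y^{-5},\\
\alpha_3&=2y^{-1}+4y^{-3}.
\end{align*}
The sum is $y^{-3}+3y^{-5}+O(y^{-6})$, in agreement with \eqref{sum}.

\item[(III)] The determinant of $H(\ba;\n)$ equals $1$ for
\[
\n=(3,0,0),\ (0,3,0),\ (0,0,3),\ (2,1,0),\ (1,2,0),
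\]
and it equals $-1$ for the other five indices of weight $3$. Thus $\ba$ is $3$-perfect.
\end{itemize}

\end{document}
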